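\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Critical mass and a cascade of shells]{The Critical Mass and a Cascade of Shells in Attractive-Repulsive Shape Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize, among sets of mass $m$ in $\Rd$, the interaction energy with quadratic attraction and Riesz repulsion of exponent $p<0$. For $p\leq 2-d$ a minimizer is known to be a ball whenever it exists. We solve the problem for $2-d<p\leq 3-d$, in every dimension $d\geq3$ and for every mass. A minimizer exists if and only if $m$ is at least a critical mass $m_c>0$, which lies strictly below the threshold for balls. As $m$ decreases to $m_c$, the boundary of the minimizer acquires concentric spheres one at a time, and at $m_c$ it has infinitely many. In three dimensions this completes the solution for all Riesz exponents. The proofs use a sign condition at the zeros of the potential and a diagonal dominance estimate for the widths of the shells.
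\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the following problem of Burchard, Choksi and Topaloglu \cite{BCT}:
\begin{equation}\label{P}\tag{\bf P}
\begin{gathered}
\text{Minimize}\qquad \E(\Omega):=\int_\Omega\int_\Omega K(x-y)\,dx\,dy\\
\text{over measurable }\Omega\subset\Rd\text{ with }|\Omega|=m.
\end{gathered}
\end{equation}
As in their main theorem, the attraction is quadratic and the repulsion is a Riesz potential,
\[
K(x)=\frac{|x|^2}{2}-\frac{|x|^p}{p},\qquad -d<p<0.
\]
Sets that differ by a null set are identified, and $\omega_d$ is the volume of the unit ball.

For the Newtonian exponent $p=2-d$, it is shown in \cite[Theorem 1.1]{BCT} that \eqref{P} is solvable exactly when $m\geq\omega_d$, and that the solution is a ball. The same theorem gives nonexistence for small mass when $p<2-d$, and minimality of the ball for large mass. The latter requires $p>1-d$, as Frank and Lieb \cite{FL2} pointed out. Luo and Wei \cite[Theorem 1.2]{LW} have recently completed the range $p<2-d$. For $p\leq1-d$ there is never a solution. For $1-d<p<2-d$ there is an explicit mass below which there is no solution, and from which on the ball is the only one.

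For $2-d<p<4-d$ the small-mass argument of \cite{BCT} is not available, because the minimizer over probability measures has an unbounded density \cite{CS}. We show that the alternative between a ball and nonexistence fails there, and that for $p\leq 3-d$ existence is nevertheless governed by a single threshold.

\begin{theorem}\label{thm:main}
Let $d\geq3$, $2-d<p\leq3-d$ and $p<0$. There is a strictly decreasing sequence $\infty=m_0>m_1>m_2>\cdots$, with limit $m_c>0$, such that the following hold.
\begin{itemize}
\item[(i)] For $m<m_c$, there is no solution of \eqref{P}.
\item[(ii)] For $m=m_c$, there is a unique solution up to translation. It is a union of infinitely many concentric annuli, which accumulate only at their center.
\item[(iii)] For $m_n\leq m<m_{n-1}$, there is a unique solution up to translation. It is bounded by exactly $n$ concentric spheres.
\end{itemize}
In particular, the solution is a ball if and only if
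\begin{equation}\label{e:m1}
m\geq m_1=\omega_d\left[\frac{2d}{|p|(d+p)}\left(1-\frac{\Gamma(\frac d2)\,\Gamma(d+p)}{\Gamma(\frac{d+p}2)\,\Gamma(d+\frac p2)}\right)\right]^{d/(2-p)}.
\end{equation}
\end{theorem}

As the mass decreases one therefore sees a ball, an annulus, a ball inside an annulus, two annuli, and so on. For $d=3$ the theorem covers $-1<p<0$. Together with \cite{BCT,LW}, it settles \eqref{P} in three dimensions for all $-3<p<0$ and all $m>0$.

We use the relaxation from \cite{BCT}. Section \ref{sec:scaling} reduces its optimality conditions to one dimension. In Section \ref{sec:relax} we prove, for $2-d<p<4-d$, that the relaxed minimizer consists of solid shells around a possibly empty core in which $0<\rho<1$. Its type can change only at masses for which the potential at the center equals the Lagrange multiplier. In Section \ref{sec:main} we show that for $p\leq3-d$ each such transition occurs only once, which gives Theorem \ref{thm:main}. We have not proved this last step for $3-d<p<4-d$; Section \ref{sec:beyond} states what we obtain there.

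\section{Related Shape Optimization Problems}\label{sec:related}

Several works treat \eqref{P} with an attraction $|x|^q/q$, $q>0$. Relaxed minimizers exist by \cite{CFT}, and Lopes \cite{Lo} proved that they are unique and radial for $2\leq q\leq4$. For Coulomb repulsion in $\mathbb R^3$, Frank and Lieb \cite{FL1} obtained nonexistence for small mass and existence for large mass, and conjectured that the two thresholds agree. In \cite{FL2} they proved that large minimizers are balls for all $q>0$ and $1-d<p<0$. They also raised the possibility of an intermediate range of masses with minimizing sets other than balls. Theorem \ref{thm:main} shows that this happens already for $q=2$.

The stability of the ball is studied in \cite{BoCT}, and anisotropic repulsion in \cite{CMS}. For certain kernels that are bounded at the origin, Carazzato, Pratelli and Topaloglu \cite{CPT} showed that minimizing sets exist for every mass and are balls or annuli. Without the density constraint, Carrillo and Shu \cite{CS} constructed kernels, not of power-law form, whose equilibria have a fractal structure.

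The infinitely many shells have an analogue in optimal control. In Fuller's problem \cite{Fu,ZB}, a bounded control switches infinitely often between its extreme values before it reaches an intermediate value. In our setting the density plays the role of the control, and the squared radius that of time. The difference is that here the dynamics is of fractional order, so that all switching points interact. The idea behind Lemma \ref{lem:sign}, to test a sign relation against a positive multiplier, is also familiar from control theory, where it goes back to Popov \cite{Po}.

\section{Radial Reduction and Mass Scaling}\label{sec:scaling}

From now on $d\geq3$ and $2-d<p<\min\{0,4-d\}$. Put
\[
a=-\frac p2>0,\qquad s=\frac{d+p}2,\qquad \sigma=s-1\in(0,1),\qquad\text{so that}\quad a+s=\frac d2 .
\]
Radial functions are written as functions of $t=|x|^2$. Define the averaging operator
\[
\B f(t)=c_0\int_0^1f(tx)\,x^{a-1}(1-x)^\sigma\,dx,
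\]
where $c_0$ is chosen so that $\B1=1$. The next lemma is a form of Rubin's factorization of radial Riesz potentials \cite{Ru}.

\begin{lemma}\label{lem:radial}
Let $\rho$ be a bounded radial density of mass $m$ with compact support. Then $K*\rho$ differs by a constant from $\frac{d\omega_d}{4a}\,\phi$, where
\begin{equation}\label{e:e}
\phi=\B e,\qquad e(t)=\beta t-\alpha+\int_t^\infty(u-t)^\sigma\rho(u)\,du,\qquad\beta=\frac m{\omega_d},
\end{equation}
and $\alpha$ is any constant.
\end{lemma}

\begin{proof}
For $t\leq u$, the mean of $|x-y|^{-2a}$ over $|y|^2=u$ is $u^{-a}\,{}_2F_1(-\sigma,a;\frac d2;\frac tu)$. By Euler's integral it equals
\[
u^{1-d/2}\,\B\big[(u-\cdot)_+^\sigma\big](t)=c_0(tu)^{1-d/2}\int_0^{\min\{t,u\}}(u-v)^\sigma(t-v)^\sigma v^{a-1}dv .
\]
The last expression is symmetric in $t$ and $u$, so it gives the mean for $t>u$ as well. Integrate against $\frac{d\omega_d}2u^{d/2-1}\rho(u)\,du$ and divide by $2a$. The attractive potential is $mt/2$ plus a constant, and $\B t=2at/d$.
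\end{proof}

Replacing $\rho(t)$ by $\rho(t/\theta)$ and $(\alpha,\beta)$ by $(\theta^s\alpha,\theta^\sigma\beta)$ turns $\phi(t)$ into $\theta^s\phi(t/\theta)$. The mass, however, is multiplied by $\theta^{d/2}$. Since $d/2\neq\sigma$, \emph{the relation $\beta=m/\omega_d$ holds for exactly one member of each family of dilates}.

\section{The Relaxed Problem}\label{sec:relax}

The relaxed problem is
\begin{equation}\label{RP}\tag{\bf RP}
\text{Minimize}\quad\iint K(x-y)\rho(x)\rho(y)\,dx\,dy\quad\text{over }0\leq\rho\leq1\text{ with }\int_{\Rd}\rho=m.
\end{equation}
We recall the following from \cite[Proposition 4.1, Lemmas 4.2, 4.3 and 5.1, Theorem 4.4]{BCT}.

\begin{proposition}[\cite{BCT}]\label{prop:BCT}
Up to translation, \eqref{RP} has a unique solution $\rho$. It is radial and compactly supported, and for a suitable $\alpha$ in \eqref{e:e},
\begin{equation}\label{e:EL}
\rho=1\ \text{ a.e. on }\{\phi<0\},\qquad\rho=0\ \text{ a.e. on }\{\phi>0\}.
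\end{equation}
A set solves \eqref{P} if and only if its characteristic function solves \eqref{RP}.
\end{proposition}

The energy is strictly convex on centered densities of mass $m$, so \eqref{e:EL} is also sufficient for a radial density to be the minimizer. The constant $\alpha$ is unique, since $\phi$ must vanish at $\max\operatorname{supp}\rho$. Below, $\rho$, $e$ and $\phi$ belong to the minimizer of mass $m$.

We have $e'=\beta-G$, where $G(t)=\sigma\int_t^\infty(u-t)^{\sigma-1}\rho(u)\,du$ is H\"older continuous. On an open interval where $\rho$ is constant,
\[
e''(t)=\sigma(1-\sigma)\int_t^\infty\big(\rho(t)-\rho(u)\big)(u-t)^{\sigma-2}du .
\]
Hence $e$ is strictly convex on each component of $\{\phi<0\}$ and concave on each component of $\{\phi>0\}$. This property alone restricts the zeros of $\phi$.

\begin{lemma}[{\bf Sign condition}]\label{lem:sign}
Let $f\not\equiv0$ be Lipschitz on $[0,T]$ and let $F=\B f$. Suppose that $f$ is convex on each component of $\{F<0\}$ and concave on each component of $\{F>0\}$. If $F(T)=0$, then $F'(T)f(T)>0$.
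\end{lemma}

\begin{proof}
Let $\psi=t^{a+1}F$. On each component of $\{\psi\ne0\}$ we have $\int\psi'f'=-\int\psi\,df'\geq0$, and $\psi'=0$ a.e. elsewhere. Thus $\int_0^T\psi'f'\geq0$. An integration by parts gives
\[
tF'+aF=c_0\sigma\int_0^1f(tx)x^a(1-x)^{\sigma-1}dx.
\]
It follows that $\psi'$ is absolutely continuous, that $\psi'(0)=0$, and that
\[
\psi''(t)=c_0\sigma\,t^{a-1}\int_0^1\partial_x\big(x^{a+1}f(tx)\big)(1-x)^{\sigma-1}dx .
\]
Put $H(x)=x^{a+1}\int_0^Tt^{a-1}f(t)f(tx)\,dt$. This function is Lipschitz, $H(0)=0$, and by the Cauchy--Schwarz inequality $H(x)\leq x^{1+a/2}H(1)\leq H(1)$. Therefore
\begin{align*}
T^{a+1}F'(T)f(T)&\geq\int_0^T\psi''f=c_0\sigma\int_0^1H'(x)(1-x)^{\sigma-1}dx\\
&=c_0\sigma\Big(H(1)+(1-\sigma)\int_0^1\frac{H(1)-H(x)}{(1-x)^{2-\sigma}}\,dx\Big)>0.\qedhere
\end{align*}
\end{proof}

Let $t_\infty$ be the largest $T\geq0$ such that $e$ vanishes on $(0,T)$. By Lemma \ref{lem:sign}, the zeros of $\phi$ in $(t_\infty,\infty)$ are simple. Since $\phi(t)\to\infty$ as $t\to\infty$, they form a sequence $t_1>t_2>\cdots$ which is finite or converges to $t_\infty$. Let $N\leq\infty$ be their number.

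\begin{lemma}\label{lem:structure}
We have $N\geq1$, and $N=\infty$ if and only if $\phi(0)=\phi'(0)=0$. Problem \eqref{P} has a solution if and only if $t_\infty=0$, and then the solution is $\{\phi<0\}$.
\end{lemma}

\begin{proof}
If $N=\infty$, then $\phi$ vanishes near $0$ or its zeros accumulate at $0$, so $\phi(0)=\phi'(0)=0$. Conversely, this condition implies $e(t_\infty)=e'(t_\infty)=0$. If $N$ were finite, $\phi$ would have a strict sign just to the right of $t_\infty$. By convexity or concavity, $e$ would have weakly the opposite sign there, which contradicts $\phi=\B e$. If $N=0$, then $t_\infty=0$ by what we just proved, and $\rho=0$, which is impossible.

If $t_\infty=0$, then $\{\phi=0\}$ is countable and $\rho$ is the characteristic function of $\{\phi<0\}$. If $t_\infty>0$, then $G=\beta$ on $(0,t_\infty)$, and Abel's formula gives there
\[
\frac{\pi\sigma}{\sin\pi\sigma}\int_t^\infty\rho=\int_t^\infty\frac{G(v)\,dv}{(v-t)^{\sigma}}=\frac{\beta(t_\infty-t)^{1-\sigma}}{1-\sigma}+\int_{t_\infty}^{t_1}\frac{G(v)\,dv}{(v-t)^{\sigma}}.
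\]
The right side is analytic on $(-\infty,t_\infty)$, and its derivative is asymptotic to $-\beta|t|^{-\sigma}$ as $t\to-\infty$. So $\rho$ is analytic and nonconstant on $(0,t_\infty)$, and hence $0<\rho<1$ a.e. there. Now apply Proposition \ref{prop:BCT}.
\end{proof}

If $N<\infty$ we set $t_j=0$ for $j>N$. We write
\[
\ep_k=(-1)^{k-1},\qquad I_k=(t_{k+1},t_k),\qquad L_k=|I_k|,\qquad A_k=\ep_ke'(t_k).
\]
Then $\rho=1$ on $I_k$ for odd $k$, $\rho=0$ on $I_k$ for even $k$, and $A_1=\beta$. For $k\leq N$, Lemma \ref{lem:sign} gives $\ep_ke(t_k)>0\geq\ep_ke(t_{k+1})$; when $k=N$, the second inequality follows from $e(0)=\phi(0)$. For $0<y<L_k$ we have $\ep_ke''(t_k-y)=E_k(y)$, where
\begin{equation}\label{e:Ek}
E_k(y):=\sigma\sum_{j\leq k}(-1)^{k-j}(y+t_j-t_k)^{\sigma-1}=\sigma y^{\sigma-1}-E_{k-1}(y+L_{k-1}),\qquad y>0,
\end{equation}
with $E_0=0$ and $L_0=\infty$. Note that $0<E_k(y)\leq\sigma y^{\sigma-1}$. Taylor's formula and the signs of $e$ yield
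\begin{equation}\label{e:A}
A_k+A_{k+1}=\int_0^{L_k}E_k,\qquad A_k\geq\int_0^{L_k}\Big(1-\frac y{L_k}\Big)E_k(y)\,dy>0 .
\end{equation}

\begin{lemma}\label{lem:decay}
Let $\kappa=(3+\sigma)/4$. Then $t_k-t_\infty\leq C\kappa^k\beta^{1/\sigma}$ for all $k\geq1$, where $C$ depends only on $\sigma$.
\end{lemma}

\begin{proof}
Let $k\leq N$ and $l=\min\{L_k,L_{k-1}\}$. By \eqref{e:Ek}, $E_k$ is decreasing, and $-E_k'(y)\geq\frac12\sigma(1-\sigma)y^{\sigma-2}$ for $y\leq l$. So \eqref{e:A} gives
\[
A_k-A_{k+1}\geq\int_0^{L_k}\Big(1-\frac{2y}{L_k}\Big)E_k\,dy=-\int_0^{L_k}y\Big(1-\frac y{L_k}\Big)E_k'\,dy\geq\frac{1-\sigma}4\,l^\sigma .
\]
If $A_{k+1}>0$, then $A_k\leq l^\sigma$ by \eqref{e:A}. Hence $A_{k+1}\leq\kappa A_k\leq\kappa^k\beta$ in every case.

Put $D_k=t_1-t_k$. For odd $k$ we have $e''(t)\geq\sigma(t_1-t)^{\sigma-1}$ on $I_k$, and so
\[
D_{k+1}^\sigma-D_k^\sigma\leq A_k+A_{k+1}\leq2\kappa^{k-1}\beta .
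\]
For even $k$, the definition of $G$ gives $G'(t)\geq(1-\sigma)G(t)/(t_1-t)$ on $I_k$, and so
\[
\Big(\frac{D_{k+1}}{D_k}\Big)^{1-\sigma}\leq\frac{G(t_k)}{G(t_{k+1})}=\frac{\beta+A_k}{\beta-A_{k+1}}\leq\frac{1+\kappa^{k-1}}{1-\kappa^k}.
\]
These two estimates give first $D_k\leq C\beta^{1/\sigma}$, and then $L_k=D_{k+1}-D_k\leq C\kappa^k\beta^{1/\sigma}$. Summation proves the claim.
\end{proof}

We say that $m$ is a \emph{transition mass of order $n\in\{1,2,\dots,\infty\}$} if its minimizer has
\[
N=n,\qquad t_\infty=0,\qquad\phi(0)=0 .
\]

\begin{theorem}[{\bf Dependence on the mass}]\label{thm:mass}
There are transition masses $0<m_-\leq m_+$ of order $\infty$ such that $t_\infty>0$ for $m<m_-$, and $N<\infty$ for $m>m_+$. For each finite $n\geq1$, the set $S_n=\{m:N\leq n\}$ is closed in $(0,\infty)$, and its boundary points are transition masses of order $n$. Moreover, $S_1=[m_1,\infty)$ with $m_1$ as in \eqref{e:m1}.
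\end{theorem}

\begin{proof}
We first show that $\phi$ depends continuously on $m$ in $C^1_{\rm loc}[0,\infty)$. Let $m$ range over a compact subset of $(0,\infty)$. Since $0\leq\rho\leq1$, we have $G(t)\leq(\int_t^\infty\rho)^\sigma\leq C(1+t)^{\sigma(1-d/2)}$. Hence $\phi'>0$ on $(T_0,\infty)$ with $T_0$ independent of $m$. If $t_1>T_0$, then $\rho=1$ on $(T_0,t_1)$. This bounds $t_1$, and therefore $\alpha$. The functions $G$ are uniformly H\"older continuous. Along a convergent sequence of masses we may thus assume that $\rho$ converges weakly and $\phi$ converges in $C^1_{\rm loc}$. The limit satisfies \eqref{e:EL}, so it is the minimizer.

Simple zeros persist and move continuously. Hence $N$ is lower semicontinuous, and $S_n$ is closed. Suppose $N=n<\infty$ at some mass. If $\phi(0)\neq0$, then $N=n$ nearby. If $\phi(0)=0$, then $\phi'(0)\neq0$ by Lemma \ref{lem:structure}, and $N\in\{n,n+1\}$ nearby. This identifies the boundary points of $S_n$ and shows that $\{m:N<\infty\}$ is open. On this open set $t_\infty=0$. At a mass with $N=\infty$ every $t_k$ is continuous, and so is $t_\infty$, by Lemma \ref{lem:decay}.

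For the ball $\{t<t_1\}$ we have $\beta=t_1^{d/2}$ and $e(t)=\beta t-\alpha+(t_1-t)_+^s/s$. Choose $\alpha$ so that $\phi(t_1)=0$. As $\phi$ is strictly convex, \eqref{e:EL} holds if and only if $\phi(0)\leq\phi(t_1)$, that is,
\[
\frac{2a}d\,t_1^{d/2+1}\geq\frac{t_1^s}s\Big(1-\frac{\Gamma(a+s)\Gamma(2s)}{\Gamma(s)\Gamma(a+2s)}\Big).
\]
This is \eqref{e:m1}.

If $t_\infty=0$, then $\beta\leq t_1^{d/2}\leq C\beta^{d/(2\sigma)}$ by Lemma \ref{lem:decay}, which bounds $m$ from below. So $m_-=\inf\{m:t_\infty=0\}$ and $m_+=\sup\{m:N=\infty\}$ satisfy $0<m_-\leq m_+<\infty$. Both are transition masses of order $\infty$, because $t_\infty$ is continuous and $\{m:N=\infty\}$ is closed.
\end{proof}

\section{The Case of $p\leq3-d$}\label{sec:main}

In this section $\sigma\leq\frac12$. Theorem \ref{thm:main} will follow from Theorem \ref{thm:mass} and the next result.

\begin{proposition}\label{prop:unique}
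For each $n\in\{1,2,\dots,\infty\}$ there is at most one transition mass of order $n$.
\end{proposition}

Let $X$ be a random variable on $(0,1)$ with density proportional to $x^a(1-x)^\sigma$, and let $Y=1-X$. Define
\begin{gather*}
W(t,u)=\Ex(u-tX)_+^\sigma,\qquad P=\partial_uW=\sigma\,\Ex(u-tX)_+^{\sigma-1},\\
Q=(\partial_t+\partial_u)W=\sigma\,\Ex\big[Y(u-tX)_+^{\sigma-1}\big].
\end{gather*}
For $t<u$, the functions $P$, $Q$, $P-Q$ and $\partial_tP$ are positive and decreasing in $u$. For $t\geq u$, the substitution $x=uy/t$ shows that $W$ is $C^1$ across $t=u$ and that
\begin{equation}\label{e:far}
W\leq u^{d/2}t^{-a-1},\qquad0\leq Q\leq P\leq\tfrac d2\,u^{d/2-1}t^{-a-1},\qquad P-Q\leq\tfrac ut\,P .
\end{equation}
We write $W_j=W(\cdot,t_j)$, and likewise $P_j$ and $Q_j$. The mean over $I_i$ is denoted by $\av{\cdot}_i$.

At a transition mass, $\phi'=\frac{2a}d\big(\beta-\sum_j\ep_jW_j\big)$, and $\phi$ vanishes at both ends of every $I_i$. The widths $L_k$ therefore solve the system
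\begin{equation}\label{e:system}
C_i:=\sum_j\ep_j\av{W_j}_i=\beta\quad(i\leq N),\qquad\text{where }t_j=\sum_{k\geq j}L_k .
\end{equation}
We first confine the widths to a set that is convex in the variables $L_k^\sigma$. We then show that \eqref{e:system} has at most one solution in this set.

\subsection{Separation of the shells}
The estimates involve three constants:
\[
h=1-\int_0^1W(t,1)\,dt,\qquad\delta=\frac1\sigma\int_0^1Q(t,1)\,dt=\Ex\,\frac{Y(1-Y^\sigma)}{\sigma X},\qquad\eta=\Ex Y=\frac s{a+s+1}.
\]

\begin{lemma}\label{lem:const}
We have $h=\sigma(1-\delta)/s\leq(1-\delta)/3$ and $\eta\leq\delta<1$. If $a\leq1$, then $\delta\geq\frac12$. If $a\geq1$, then $\frac3{2a+4}\leq\delta\leq\frac12$.
\end{lemma}

\begin{proof}
We have $1-h=\Ex[(1-Y^s)/(sX)]=(1+\sigma\delta)/s$. Also $h>0$ and $1-Y^\sigma\geq\sigma X$. This gives the first sentence. For $a=1$, beta integrals give $\delta=\frac12$. As $a$ increases with $\sigma$ fixed, $Y$ decreases stochastically. Since $y(1-y^\sigma)/(1-y)$ is increasing, $\delta$ decreases. On the other hand, $\delta/\eta$ is the mean of the decreasing function $(1-y^\sigma)/(\sigma(1-y))$ with weight $y^s(1-y)^a$, so it increases with $a$. For $a\geq1$ this gives $\delta\geq\frac{s+2}{2(a+s+1)}\geq\frac3{2a+4}$.
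\end{proof}

\begin{lemma}\label{lem:sep}
Let $\delta_*=\min\{\delta,\frac12\}$ and
\begin{equation}\label{e:mu}
\mu=\frac{2(1-\delta_*)}{3(1+\delta_*)},\qquad r=\frac{1-\delta_*}{2+\delta_*}=\frac{2\mu}{2+\mu},\qquad\nu=\frac{3\sigma}s\,\mu\leq\mu .
\end{equation}
Then, for every mass,
\begin{equation}\label{e:sep}
L_{k+j}^\sigma\leq\nu\,r^{j-1}L_k^\sigma\qquad(j,k\geq1).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $X$, $Y$, $h$, $\delta$ and $\eta$ are formed with $a_*=\max\{a,1\}$ in place of $a$, so that $\delta=\delta_*$. Let $g(x)=\Ex[(x-Y)_+/X]$ for $0\leq x\leq1$. This function is increasing, and
\[
g(x)\leq x,\qquad\int_0^1(1-g)=\frac{1+\eta}2,\qquad\int_0^1g(x)\,\sigma x^{\sigma-1}dx=h .
\]
We claim that for $k\leq N$,
\begin{equation}\label{e:claim}
A_{k+1}\leq\int_0^{L_k}g(y/L_k)E_k(y)\,dy\leq hL_k^\sigma .
\end{equation}

By scaling we may take $L_k=1$. Let $f$ be continuous, equal to $e$ on $[0,t_{k+1}]$, and affine on $I_k$ with $f(t_k)=0$. Then $\ep_{k+1}f\geq0$ on $\overline{I_k}$. We show that $\ep_{k+1}\B f(t_k)\geq0$. This is clear if $k=N$. If $k<N$, then $\ep_{k+1}\B f$ is positive just to the right of its simple zero $t_{k+1}$. At a first zero $T\in(t_{k+1},t_k]$ we would have $(\B f)'(T)f(T)\leq0$, contrary to Lemma \ref{lem:sign}.

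Since $\B e(t_k)=0$, it follows that $\ep_k(e-f)(t_k-y)$ has a nonnegative integral over $0<y<1$ with weight $y^\sigma(t_k-y)^{a-1}$. Taylor's formula at $y=1$ gives
\[
\ep_k(e-f)(t_k-y)\leq(1-y)\big(\Psi(y)-A_{k+1}\big),\qquad\Psi(y)=\int_0^1\frac{(x-y)_+}{1-y}\,E_k(x)\,dx .
\]
So $A_{k+1}$ is at most the mean of $\Psi$ with weight $y^\sigma(1-y)(t_k-y)^{a-1}$. The ratio of this weight to the density of $Y$ is nondecreasing, and $\Psi$ is nonincreasing. By Chebyshev's integral inequality, $A_{k+1}\leq\Ex\Psi(Y)$. This proves \eqref{e:claim}.

Consider the strictly increasing function $\Phi(L)=\int_0^L(1-g(y/L))E_k(y)\,dy$. By \eqref{e:A} and \eqref{e:claim}, $\Phi(L_k)\leq A_k\leq hL_{k-1}^\sigma$. If $L^\sigma\leq\nu L_{k-1}^\sigma$, then $(L/L_{k-1})^{1-\sigma}\leq\mu$. From $E_k\geq\sigma y^{\sigma-1}-\sigma L_{k-1}^{\sigma-1}$ we then obtain
\[
\frac{\Phi(L)}{L^\sigma}\geq1-h-\frac{\sigma(1+\eta)}2\,\mu\geq\frac{2+\delta}3-\frac{1-\delta}6=\frac{1+\delta}2=\frac h\nu .
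\]
Taking $L^\sigma=\nu L_{k-1}^\sigma$ shows that $L_k^\sigma\leq\nu L_{k-1}^\sigma$. Taking $L=L_k$ then gives $L_k^\sigma\leq\nu A_k/h$.

In particular, $L_k\leq\frac49L_{k-1}\leq(1-\sigma)L_{k-1}$. By \eqref{e:Ek}, $E_{k-1}(y+L_{k-1})$ is a positive superposition of the functions $(y+v)^{\sigma-2}$ with $v\geq L_{k-1}$, and $y^{1-\sigma}(y+v)^{\sigma-2}$ increases for $y\leq(1-\sigma)v$. Hence $y^{1-\sigma}E_k(y)$ is nonincreasing on $(0,L_k)$. Chebyshev's inequality and \eqref{e:claim} now give $A_{k+1}\leq h(A_k+A_{k+1})$, so $A_{k+1}\leq rA_k$. For $k+j\leq N$ we conclude that
\[
L_{k+j}^\sigma\leq\frac\nu h\,r^{j-1}A_{k+1}\leq\nu r^{j-1}L_k^\sigma.\qedhere
\]
\end{proof}

For $d=3,4$ we have $a<1$, so $\mu=\frac29$ and $r=\frac15$. For $d\geq5$ we have $a\geq1$, so $\delta_*=\delta$. In three dimensions we need a slightly better constant.

\begin{lemma}\label{lem:three}
Let $d=3$. Then $h\leq\frac5{42}$, and at a transition mass \eqref{e:sep} holds with $\nu=r=\frac16$.
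\end{lemma}

\begin{proof}
The binomial series gives $h=\sum_{j\geq1}|\binom\sigma j|\,\Ex X^j/(j+1)$, and $\sum_{j\geq1}|\binom\sigma j|/(j+1)=\sigma/s$. Since $a=\frac12-\sigma$,
\[
h\leq\frac\sigma2\,\Ex X+\Big(\frac\sigma s-\frac\sigma2\Big)\Ex X^2=\frac{\sigma(3-2\sigma)(6+\sigma^2)}{35(1+\sigma)}\leq\frac5{42}.
\]

Suppose $L_{k+1}^\sigma\leq xL_k^\sigma$ for all $k$, where $x\leq\frac29$. Then $z=t_{k+1}/L_k$ satisfies $z\leq x^2/(1-x^2)$ and $z^\sigma\leq x/\sqrt{1-x^2}$. By \eqref{e:far},
\[
\av{W_{k+1}}_k\leq z^s\log(1+1/z)\,L_k^\sigma\leq VL_k^\sigma,\qquad V:=2x^3(1-x^2)^{-3/2}\log(1/x).
\]
Moreover, $\av{W_k}_k\geq(1-h)L_k^\sigma$. Now use the equation
\[
0=\ep_i(C_i-C_{i-1})=\sum_j(-1)^{j-i}\big(\av{W_j}_i-\av{W_j}_{i-1}\big).
\]
As $W$ increases in $u$, the terms with $j\geq i$ add up to at least $(1-h-V)L_i^\sigma-VL_{i-1}^\sigma$. For $j\leq i-1$ the differences in parentheses are positive and decrease with $t_j$. The largest one is at most $\av{t_{i-1}^\sigma-W_{i-1}}_{i-1}\leq h\,t_{i-1}^s/L_{i-1}$. Hence $x$ may be replaced by
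\[
\frac{V+\frac5{42}(1-x^2)^{-3/2}}{\frac{37}{42}-V}.
\]
Starting from $x=\frac29$ and rounding up, we obtain successively $0.195$, $0.178$, $0.169$ and $0.165<\frac16$.
\end{proof}

\subsection{Uniqueness of the transition masses}
From here on, $\mu$, $r$ and $\nu$ are given by \eqref{e:mu} if $d\geq4$, and $\mu=r=\nu=\frac16$ if $d=3$. Put
\[
\lambda=\nu^{1/\sigma},\qquad\gamma=\lambda^{d/2-1},\qquad Z=\frac{\mu^2}{1-r^2}.
\]
In all cases
\[
\mu\leq\tfrac23,\qquad\lambda\leq2(1-\sigma)\lambda\leq\mu^2,\qquad\frac{r^2}{1-r^2}\leq\frac\mu2 .
\]
For $d\geq4$, the bound on $\lambda$ follows from $\lambda\leq\nu^2$ and $18\sigma^2(1-\sigma)\leq s^2$.

Let $(L_k)_{k\leq N}$ be \emph{any} positive sequence satisfying \eqref{e:sep}, and define $t_j$ and $C_i$ as in \eqref{e:system}. Then $t_{j+1}\leq\lambda t_j$. If we normalize $L_k=1$ and write $z=t_{k+1}$, then for $j\geq1$
\begin{equation}\label{e:sizes}
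L_{k-j}^{\sigma-1}\leq\nu r^{j-1},\qquad(1-\sigma)z\leq\frac Z2,\qquad z^\sigma\leq\frac\nu{\sqrt{1-r^2}},\qquad(1-\sigma)t_{k+2}\leq\frac{\mu^3}4 .
\end{equation}
Define $\Gamma_{ik}=\ep_k\,\partial C_i/\partial L_k$ and $J_{ik}=\Gamma_{ik}-\Gamma_{i-1,k}$, where $\Gamma_{0k}=0$.

\begin{lemma}[{\bf Diagonal dominance}]\label{lem:dom}
There are $c,C>0$, depending only on $d$ and $p$, such that for every such sequence and every $k\leq N$,
\[
c\,L_k^{\sigma-1}+\sum_{i\neq k}|J_{ik}|\leq J_{kk}\leq C\,L_k^{\sigma-1}.
\]
\end{lemma}

\begin{proof}
Let $\hat P_k=\sum_{j\leq k}(-1)^{k-j}P_j$ and $\hat Q_k=\sum_{j\leq k}(-1)^{k-j}Q_j$. On $[0,t_k)$ these are alternating sums of monotone terms, so
\[
0\leq\hat P_k\leq P_k,\qquad0\leq\hat P_k'\leq P_k',\qquad0\leq\hat Q_k\leq Q_k.
\]
Increasing $L_k$ translates $t_1,\dots,t_k$ and fixes the other points. Therefore
\begin{align*}
\Gamma_{ik}&=\av{\hat P_k}_i&&(i>k),\\
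\Gamma_{kk}&=\int_0^1\Big[y\hat P_k+(1-y)\hat Q_k+(1-y)\sum_{j>k}(-1)^{j-k-1}(P_j-Q_j)\Big](t_k-yL_k)\,dy,\\
\Gamma_{ik}&=(-1)^{k-i-1}\Big(\sum_{j>i}(-1)^{j-i-1}\av{Q_j-1_{\{j>k\}}P_j}_i-\av{\hat Q_i}_i\Big)&&(i<k).
\end{align*}
If $k=N$, we interpret $\av{\cdot}_{N+1}$ as evaluation at $0$. For $i>k$ the numbers $\Gamma_{ik}$ decrease in $i$ and are at least $\hat P_k(0)$. Summing their differences gives
\begin{equation}\label{e:column}
\begin{aligned}
J_{kk}-\sum_{i\neq k}|J_{ik}|\geq{}&\min\big\{\hat P_k(0),\ 2\Gamma_{kk}-2\Gamma_{k+1,k}+\hat P_k(0)\big\}\\
&-2(\Gamma_{k-1,k})_+-2\sum_{i\leq k-2}|\Gamma_{ik}| .
\end{aligned}
\end{equation}
All these quantities are homogeneous of degree $\sigma-1$ in the widths.

\emph{Step 1: the entries with $i<k$.} Normalize $L_i=1$ and put $z=t_{i+1}$. At $t=t_i-y$ we have $t_i-tX=w+zY$, where $w=yX+Y\geq Y$. By definition,
\begin{equation}\label{e:w}
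\int_0^1\Ex w^\sigma\,dy=1-h,\qquad\int_0^1\Ex[Yw^{\sigma-1}]\,dy=\delta .
\end{equation}
So $\sigma\delta(1+z)^{\sigma-1}\leq\av{Q_i}_i\leq\sigma\delta$. Since $Q_{i-1}\leq\sigma\eta L_{i-1}^{\sigma-1}$ on $I_i$, we get from \eqref{e:sizes}
\[
\sigma\delta(1-Z/2-\nu)\leq\av{\hat Q_i}_i\leq\sigma\delta .
\]
For $j>i$, \eqref{e:far} gives
\[
\av{P_j}_i\leq\Pi\,\gamma^{j-i-1},\qquad\Pi:=\frac d2\,z^\sigma\int_1^{1+1/z}t^{-a-1}dt.
\]
Let $\zeta$ and $\Theta$ be positive constants such that, for every $z$ allowed by \eqref{e:sep},
\begin{equation}\label{e:Theta}
\zeta\geq\frac\Pi\sigma\,\frac\gamma{1-\gamma},\qquad\Theta\geq\frac{\av{Q_{i+1}}_i}\sigma+\zeta(\lambda+\gamma)-\delta\Big(1-\frac Z2-\nu\Big).
\end{equation}
They will be chosen in Step 3. In the sum over $j>i$ in $\Gamma_{ik}$, the first term is $\av{Q_{i+1}}_i\geq0$. The other terms have total size at most $\sigma\zeta$. The term $j=i+2$ is either nonpositive or equal to $\av{P_{i+2}-Q_{i+2}}_i\leq\lambda\sigma\zeta$. The terms $j\geq i+3$ have total size at most $\gamma\sigma\zeta$. Undoing the normalization, we find
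\[
-\sigma(\delta+\zeta)L_i^{\sigma-1}\leq(-1)^{k-i-1}\Gamma_{ik}\leq\sigma\Theta L_i^{\sigma-1}\qquad(i<k).
\]
So if $L_k=1$, the second line of \eqref{e:column} is at least $-\sigma\Lambda$, where
\begin{equation}\label{e:Lambda}
\Lambda:=2\Theta L_{k-1}^{\sigma-1}+2\max\{\Theta,\delta+\zeta\}\sum_{i\leq k-2}L_i^{\sigma-1}\leq2\mu\Theta+\frac{2\mu r}{1-r}\max\{\Theta,\delta+\zeta\}.
\end{equation}

\emph{Step 2: the entries with $i\geq k$.} Normalize $L_k=1$ and put $z=t_{k+1}$. First,
\[
\hat P_k(0)\geq\sigma\big(t_k^{\sigma-1}-t_{k-1}^{\sigma-1}\big)\geq\sigma\Delta_1,\qquad\Delta_1:=(1-\mu)(1-Z/2).
\]
Here and below, terms with index $k-1$ are absent if $k=1$. Next we split $2\Gamma_{kk}-2\Gamma_{k+1,k}+\hat P_k(0)$ according to the index $j$.

Consider $j=k$. By \eqref{e:w} and the convexity of $x^{\sigma-1}$, its contribution to $2\Gamma_{kk}$ is
\[
2\sigma\int_0^1\Ex\big[w(w+zY)^{\sigma-1}\big]dy\geq2\sigma\big(1-h-(1-\sigma)z\delta\big).
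\]
Since $P_k(t)\leq\sigma(t_k-t)^{\sigma-1}$, convexity also gives
\[
2\av{P_k}_{k+1}-P_k(0)\leq\sigma\big(1+(1+L_{k+1})^{\sigma-1}-(1+z)^{\sigma-1}\big)\leq\sigma\big(1+(1-\sigma)t_{k+2}\big).
\]
So $j=k$ contributes at least $\sigma(1-2h-\delta Z-\mu^3/4)$.

Consider $j<k$. On $[0,t_k]$ we have $\hat Q_{k-1}\leq\sigma\eta\mu$, and the function $R=\hat P_{k-1}$ satisfies $0\leq R'\leq\sigma(1-\sigma)L_{k-1}^{\sigma-2}\leq\sigma\mu^3/2$. Furthermore,
\begin{gather*}
2\int_0^1yR(t_k-y)\,dy-R(t_{k+1})\leq\tfrac13\sup R',\\
R(t_{k+1})+R(0)-2\av R_{k+1}\leq R(t_{k+1})+R(t_{k+2})-2\av R_{k+1}\leq\tfrac14L_{k+1}\sup R'\leq\tfrac19\sup R'.
\end{gather*}
So these indices contribute at least $-\sigma(\eta\mu+2\mu^3/9)$.

Finally, the term $j=k+1$ is nonnegative, and by Step 1 the terms $j\geq k+2$ contribute at least $-2\lambda\sigma\zeta$. Altogether,
\[
2\Gamma_{kk}-2\Gamma_{k+1,k}+\hat P_k(0)\geq\sigma\Delta_2,\qquad\Delta_2:=1-2h-\delta Z-\eta\mu-\frac{\mu^3}2-2\mu^2\zeta .
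\]
The upper bound on $J_{kk}$ follows from $\av{P_k}_k\leq1$ and Step 1. It remains to bound $\Lambda$ by a constant smaller than $\min\{\Delta_1,\Delta_2\}$.

\emph{Step 3: the constants.} Integrating $Q(t,z)$ over $t>z$ gives
\[
\av{Q_{i+1}}_i\leq z^\sigma\,\Ex[Y^s/X]=z^\sigma(s/a-\sigma\delta).
\]
Also $\Pi\leq(a+s)z^\sigma/a$. For $d\geq4$, the bound for $z^\sigma$ in \eqref{e:sizes} equals $3\sigma\sqrt Z/s$, and it is at least $\nu$. So for $d\geq4$, \eqref{e:Theta} holds as soon as
\begin{equation}\label{e:choice}
\zeta\geq3\sqrt Z\Big(\frac1a+\frac1s\Big)\frac\gamma{1-\gamma},\qquad\Theta\geq\frac{3\sqrt Z}a-\delta\Big(1-\frac Z2\Big)+\zeta(\lambda+\gamma).
\end{equation}

\smallskip\noindent\emph{Dimension $d\geq5$.} Here $\frac29\leq\mu<\frac23$, $\delta=\frac{2-3\mu}{2+3\mu}$, and $Z\leq\mu^2(1+\frac\mu2)\leq\frac43\mu^2$. Put $b=2a+1\geq3$. Lemma \ref{lem:const} gives $\delta\geq\frac3{b+3}$ and $\mu\leq\frac{2b}{3b+18}$. Also $\gamma\leq\mu^b$. The function $(b+3)(\frac{2b}{3b+18})^{b+1}$ is decreasing, because its logarithmic derivative is at most $\log\frac23+\frac6{b(b+6)}+\frac1{b+3}<0$. Hence $\gamma\leq(\frac29)^3$ and
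\[
\frac{6\sqrt Z}\delta\,\frac\gamma{1-\gamma}\leq\frac{24}{\sqrt3}\,\frac{(2/9)^4}{1-(2/9)^3}<\frac1{25}.
\]
We take $\zeta=\delta/25$. Now $\frac1a\leq\frac{2\delta}{3-4\delta}$, $\sqrt Z\leq\mu(1+\frac\mu4)$ and $\lambda+\gamma\leq\frac12$. So the lower bound for $\Theta$ in \eqref{e:choice} is at most $\delta$ times
\[
\frac{3\mu(4+\mu)(2+3\mu)}{2(21\mu-2)}-1+\frac{\mu^2(2+\mu)}4+\frac1{50}.
\]
This is a convex function of $\mu\in[\frac29,\frac23]$, with values below $0.46$ and $0.88$ at the two endpoints. It is therefore less than $\mu+\frac14$, and we take $\Theta=\delta(\mu+\frac14)$. Since $\frac r{1-r}\leq\frac32\mu$, \eqref{e:Lambda} gives
\[
\Lambda\leq\delta\mu\big(\tfrac12+5.12\mu\big)\leq\mu(2-3\mu)<0.7(1-\mu)\leq\Delta_1 .
\]
Using $1-2h\geq\frac{1+2\delta}3=\frac{2-\mu}{2+3\mu}$ and $\eta\leq\delta$, we also obtain
\[
(2+3\mu)(\Delta_2-\Lambda)\geq2-\mu-2\mu^3-\mu(2-3\mu)\Big(\frac32+\frac{20}3\mu\Big)=(1-2\mu)(2-9\mu^2)+\frac{\mu^2}6 .
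\]
The product on the right is negative only for $\frac{\sqrt2}3<\mu<\frac12$. There it exceeds $-0.015$, while $\mu^2/6>0.037$. So the right side is positive.

\smallskip\noindent\emph{Dimension $d=4$.} Here $a=1-\sigma\geq\frac12$, $\frac1a+\frac1s\leq\frac83$, $Z=\frac{25}{486}$, $\gamma=\lambda\leq\frac4{81}$ and $\frac12\leq\delta<1$. So \eqref{e:choice} holds with $\zeta=0.095$ and $\Theta=0.884$. With $1-2h\geq\frac{1+2\delta}3$ and $\eta\leq\delta$ we get
\[
\Lambda\leq0.436+\delta/9,\qquad\Delta_1>0.75,\qquad\Delta_2\geq0.318+0.393\,\delta .
\]
Thus $\min\{\Delta_1,\Delta_2\}-\Lambda>0.02$.

\smallskip\noindent\emph{Dimension $d=3$.} Put $\xi=1/\sigma\geq2$. Then $\lambda=6^{-\xi}$, $\gamma=6^{-\xi/2}$ and $Z=\frac1{35}$. The function $z^\sigma\log(1+1/z)$ increases for $z\leq\lambda/(1-\lambda)$. Hence
\[
\frac{\av{Q_{i+1}}_i}\sigma\leq\frac\Pi\sigma\leq\frac32\,\frac{\log6}{\sqrt{35}}\,\xi^2\leq0.455\,\xi^2 .
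\]
Since $\xi^2/(6^{\xi/2}-1)$ decreases for $\xi\geq2$ and $\delta\geq\frac12$, \eqref{e:Theta} holds with $\zeta=0.364$ and $\Theta=0.455\,\xi^2-0.338$. Note that $\Theta>\delta+\zeta$. Inserting $L_{k-j}^{\sigma-1}\leq6^{-j(\xi-1)}$ in the definition of $\Lambda$, we get
\[
\Lambda\leq\frac{2(0.455\,\xi^2-0.338)}{6^{\xi-1}-1}\leq0.593,
\]
because this quotient also decreases for $\xi\geq2$. On the other hand $\Delta_1>0.8$. With $h\leq\frac5{42}$ and $\eta\leq\frac35$,
\[
\Delta_2\geq\frac{16}{21}-\frac1{35}-\frac1{10}-\frac1{432}-\frac{0.364}{18}>0.61 .\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:unique}}]
Take two transition masses of order $n$, and dilate the second configuration so that both have the same $\beta$. Their widths $(L_k)$ and $(\tilde L_k)$ then satisfy the same system \eqref{e:system}. Both satisfy \eqref{e:sep}, by Lemmas \ref{lem:sep} and \ref{lem:three}. In particular, $x_k=\ep_k(\tilde L_k^\sigma-L_k^\sigma)$ is absolutely summable.

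The conditions \eqref{e:sep} are linear in the $L_k^\sigma$. They therefore hold along the path
\[
L_k(\theta)^\sigma=(1-\theta)L_k^\sigma+\theta\tilde L_k^\sigma,\qquad0\leq\theta\leq1.
\]
All series converge geometrically and uniformly on this path, so we may differentiate $C_i-C_{i-1}$ term by term (with $C_0=0$). Integrating in $\theta$, we obtain
\[
\sum_k\bar J_{ik}x_k=0\quad\text{for all }i,\qquad\bar J_{ik}:=\frac1\sigma\int_0^1L_k(\theta)^{1-\sigma}J_{ik}(\theta)\,d\theta .
\]
By Lemma \ref{lem:dom},
\[
\sum_i\bar J_{ii}|x_i|\leq\sum_k|x_k|\sum_{i\neq k}|\bar J_{ik}|\leq\sum_k\Big(\bar J_{kk}-\frac c\sigma\Big)|x_k|<\infty .
\]
Hence $x=0$. The two original configurations, together with their values of $\beta$, are thus dilates of each other. Both satisfy $\beta=m/\omega_d$, so by Section \ref{sec:scaling} they coincide.
\end{proof}

\subsection{Existence and nonexistence for \eqref{P}}

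\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
By Proposition \ref{prop:unique}, the masses $m_-$ and $m_+$ of Theorem \ref{thm:mass} are equal. Call their common value $m_c$. For $m<m_c$ we have $t_\infty>0$. At $m_c$ we have $t_\infty=0$ and $N=\infty$. Parts (i) and (ii) now follow from Lemma \ref{lem:structure} and Proposition \ref{prop:BCT}.

For finite $n$, the closed set $S_n$ contains $[m_1,\infty)$ but not $m_c$. By Theorem \ref{thm:mass} and Proposition \ref{prop:unique}, it has at most one boundary point in $(0,\infty)$. Hence $S_n=[m_n,\infty)$, where $m_n>m_c$ is the transition mass of order $n$. The sets $S_n$ increase with $n$, and transition masses of different orders are distinct. So the sequence $m_n$ is strictly decreasing. The union of the $S_n$ is $(m_c,\infty)$, so $m_n\to m_c$. For $m_n\leq m<m_{n-1}$ we have $N=n$, and the unique solution $\{\phi<0\}$ is bounded by the spheres $|x|^2=t_1,\dots,t_n$. This is (iii). Formula \eqref{e:m1} was proved in Theorem \ref{thm:mass}.
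\end{proof}

\section{The Regime of $p>3-d$}\label{sec:beyond}

For $d\geq4$ there are Riesz exponents above $3-d$. The results of Section \ref{sec:relax} apply to those below $4-d$, and give the following.

\begin{proposition}\label{prop:beyond}
Let $d\geq4$ and $3-d<p<4-d$, and let $m_1$ be given by \eqref{e:m1}. There are $0<m_-\leq m_+<m_1$ such that the following hold.
\begin{itemize}
\item[(i)] For $m<m_-$, there is no solution of \eqref{P}.
\item[(ii)] For $m=m_\pm$, the solution exists and consists of infinitely many concentric annuli.
\item[(iii)] For $m>m_+$, the solution exists and is bounded by finitely many concentric spheres. Every positive number of spheres occurs, and the solution is a ball exactly when $m\geq m_1$.
\end{itemize}
\end{proposition}

\begin{proof}
Combine Lemma \ref{lem:structure} with Theorem \ref{thm:mass}. The set $S_n$ contains $m_1$ but not $m_+$, so it has a boundary point in $(m_+,m_1]$. There $N=n$.
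\end{proof}

We expect that $m_-=m_+$, and that Theorem \ref{thm:main} holds in this range as well, but we have not proved it. Only Proposition \ref{prop:unique} is missing. Our proof of it uses $\sigma\leq\frac12$ to separate the widths of consecutive shells, and the inequalities behind Lemma \ref{lem:sep} give no such separation when $\sigma$ is close to $1$.

\end{document}
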